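\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem*{clthm}{Classical Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}

\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\Riem}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
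\newcommand{\cE}{\mathcal{E}}

\title[A direct proof of product cancellation]{A direct proof of product cancellation for $4$-dimensional positive scalar curvature metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $f$ be an orientation-preserving diffeomorphism of a closed $1$-connected $4$-manifold $M$, and let $N$ be a closed connected manifold of positive dimension. Ebert gave conditions under which $f\times\id_N$ acts trivially, up to homotopy, on the space $\Riem^+(M\times N)$ of metrics of positive scalar curvature. His proof uses rigidity theorems of Frenck and Bantje and a calculation of $\pi_1(\mathrm{MTSO}(4))$.

We give a proof which needs none of these and treats all dimensions of $N$ at once. It shows that one of the two conditions, the vanishing of the oriented cobordism class of the mapping torus, always suffices. The main step is that connected sum with $S^2\times S^2$ induces a homotopy equivalence on spaces of such metrics once the product with $N$ has been taken.
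\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Diffeomorphisms of $1$-connected $4$-manifolds are well understood if one allows connected sums with $Y:=S^2\times S^2$. We begin with the precise statement, since the aim of this note is to carry it over to metrics of positive scalar curvature (psc).

\begin{clthm}
Let $M$ be a closed, oriented, $1$-connected smooth $4$-manifold.
\begin{enumerate}
\item If the intersection form of $M$ is indefinite, every isometry of $H_2(M\sharp Y;\bZ)$ is induced by an orientation-preserving diffeomorphism (Wall \cite[Theorem 2]{Wall}).
\item If $M$ is not spin, then $M\sharp Y\cong M\sharp\cp^2\sharp\overline{\cp^2}$ (Wall \cite{Wall}).
\item If $f\in\Diff^+(M)$ acts trivially on $H_2(M;\bZ)$, then $f$ can be isotoped to be the identity near a disc in such a way that $f\sharp\id$ is isotopic to the identity of $M\sharp\ell Y$ for some $\ell$ (Kreck \cite[Theorem 1]{Kreck} and Quinn \cite[Theorem 1.4]{Quinn}, with the correction \cite{GGHKP}; see also \cite[Theorem B]{OP}).
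\end{enumerate}
\end{clthm}

The stabilization in (3) is necessary, and the space $\Riem^+(M)$ of psc metrics can detect this. Ruberman \cite{Ruberman} found diffeomorphisms $f_i$, all pseudoisotopic to the identity, and a psc metric $g$ such that the metrics $f_i^*g$ lie in distinct components of $\Riem^+(M)$. Ebert showed that such differences vanish after taking a product with another manifold. To state his result, we write $T(f)$ for the mapping torus of $f$. Recall that $f\mapsto[T(f)]$ is a homomorphism $\pi_0(\Diff^+(M))\to\Omega_5^\SO\cong\bZ/2$.

\begin{thm}[Ebert \cite{Ebert}]\label{thm:ebert}
Let $M$ be as above, $f\in\Diff^+(M)$, and $N$ a closed connected manifold of dimension $n\geq1$. Suppose that
\begin{enumerate}
\item[(a)] $M$ is spin or $[T(f)]=0\in\Omega_5^\SO$, and
\item[(b)] $n\geq2$ or the action of $f$ on $H^2(M;\bR)$ lies in the identity component of the orthogonal group of the intersection form.
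\end{enumerate}
Then $(f\times\id_N)^*:\Riem^+(M\times N)\to\Riem^+(M\times N)$ is homotopic to the identity.
\end{thm}

For $n\geq2$, Ebert deduces this from a rigidity theorem of Frenck \cite{Frenck}, which depends on Igusa's $2$-index theorem. For $n=1$, he uses a theorem of Bantje, proved by the methods of Madsen and Weiss (see \cite[\S3]{Ebert}), and computes $\pi_1(\mathrm{MTSO}(4))$ with the help of the family index theorem. We prove Theorem \ref{thm:ebert} without these tools, and hypothesis (b) turns out to be superfluous.

\begin{MainThm}\label{thm:rigidity}
Let $M$ be a closed, oriented, $1$-connected smooth $4$-manifold and $f\in\Diff^+(M)$. Assume that $M$ is spin or that $[T(f)]=0\in\Omega_5^\SO$. Then $(f\times\id_N)^*$ is homotopic to the identity of $\Riem^+(M\times N)$, for every closed connected manifold $N$ of positive dimension.
\end{MainThm}

This applies to Ruberman's examples, for which $T(f_i)\cong M\times S^1$ bounds.

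The geometric content of the proof is in the next result. Let $g_Y$ be the product of the unit round metrics on $Y$, and let $g_N$ be a metric on $N$ with $\scal(g_N)>-1$. Any psc metric on $M\times N$ can be deformed into a standard form on $D^4\times N$ and then glued to $g_Y+g_N$ along this subset. This defines a map
\begin{equation}\label{eqn:sigma}
\Sigma:\Riem^+(M\times N)\to\Riem^+((M\sharp Y)\times N),
\end{equation}
see Construction \ref{con:sum}.

\begin{MainThm}\label{thm:stabilization}
For every closed $4$-manifold $M$ and every closed connected manifold $N$ of positive dimension, $\Sigma$ is a homotopy equivalence.
\end{MainThm}

What matters here is the specific map, because it commutes with diffeomorphisms of $M$ and is insensitive to isometries of $Y$. So in proving Theorem \ref{thm:rigidity} we may stabilize $M$ freely, and isometries of a summand $Y$ act trivially. By the Classical Theorem, it then remains to determine the normal subgroup which these isometries generate in the orthogonal group of the intersection form.

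To prove Theorem \ref{thm:stabilization}, we pass from $S^4\times N$ to $Y\times N$ by one surgery for each handle of $N$. These surgeries are $\SO(3)$-equivariant, which makes it easy to follow the metric through them. All but the first induce homotopy equivalences by Chernysh's theorem. The first is a surgery on a trivial circle, and in dimensions $d\geq5$ it has the same effect as a surgery on a trivial $(d-3)$-sphere.

\subsection{Sources of the argument}

There are two substantial inputs. One is Chernysh's version of the Gromov--Lawson surgery theorem, which also underlies the results of Frenck and Bantje. The other is the Classical Theorem, which does not involve curvature. Its part (3) rests on pseudoisotopy theory, and Ebert already uses it to show that Ruberman's metrics become isotopic on $M\sharp\ell Y$.

Studying the diffeomorphism action through gluing maps which are homotopy equivalences is an idea of Botvinnik, Ebert and Randal-Williams \cite{BERW}. Lemma \ref{lem:circle} is a variant of the handle cancellation arguments of Walsh \cite{Walsh} and Frenck \cite{Frenck}; see also \cite{EW} for related work with sphere bundles. In \S\ref{subsec:symmetry} we use Cheeger's deformation \cite{Cheeger}. That nonabelian symmetry yields psc metrics is due to Lawson and Yau \cite{LY}, and this was reproved by Cheeger deformation in \cite{CSS}. Much deeper results on spaces of invariant psc metrics are in \cite{BH}. The algebra in \S\ref{sec:lattice} uses classical methods of Eichler and Wall.

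\section{Surgery and symmetry}

\subsection{Chernysh's theorem}

All manifolds are smooth and compact. We write $g_{S^k}$ for the round metric of radius $1$. As in \cite[\S2]{EF}, we fix torpedo metrics $g^k_\tor=dr^2+w(r)^2g_{S^{k-1}}$ on the discs $D^k$, where $0\leq w'\leq1$, $w''\leq0$ and $w=1$ near the boundary. They have nonnegative sectional curvature, and $\scal(g_\tor^k)\geq(k-1)(k-2)$.

\begin{defn}
A \emph{tube} in $X$ is a codimension $0$ embedding $\varphi:P\times D^k\to X$ with $k\geq3$, where $P$ is closed and carries a metric $g_P$ with $\scal(g_P)>-1$. We let $\Riem^+(X,\varphi)$ be the space of psc metrics $g$ on $X$ with $\varphi^*g=g_P+g^k_\tor$. If $(P,g_P)$ is the round sphere $S^{j-1}$, $j\geq2$, we call $\varphi$ a \emph{surgery tube of index $j$}.
\end{defn}

Tubes are always understood to extend to $P\times\bR^k$, which provides the collars needed for gluing.

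\begin{thm}[Chernysh \cite{Chernysh}; {\cite[Theorems 1.2 and 1.6]{EF}}]\label{thm:chernysh}
For each tube $\varphi$ in a closed manifold $X$, the inclusion $\Riem^+(X,\varphi)\to\Riem^+(X)$ is a weak homotopy equivalence. The same holds if $X$ has boundary, $\varphi$ lies in the interior, and all metrics have a prescribed product form near $\partial X$.
\end{thm}

By the second statement, every psc metric is isotopic to one which is standard on two given disjoint tubes. All our spaces of metrics are open in closed affine subspaces of Fr\'echet spaces and so have the homotopy type of CW complexes \cite{Palais}. Hence the inclusion in Theorem \ref{thm:chernysh} has a homotopy inverse, which we use in the next two constructions. From now on, $X$ is closed.

\begin{construction}\label{con:surgery}
Let $\varphi:S^{j-1}\times D^k\to X$ be a surgery tube, and let $X_\varphi$ be the result of the surgery. Replacing $g_{S^{j-1}}+g^k_\tor$ by the psc metric $g_\tor^j+g_{S^{k-1}}$ on $D^j\times S^{k-1}$ defines
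\[
\cS_\varphi:\Riem^+(X)\simeq\Riem^+(X,\varphi)\to\Riem^+(X_\varphi).
\]
If $j\geq3$, then $D^j\times S^{k-1}$ is itself a tube, so $\cS_\varphi$ is a homotopy equivalence.
\end{construction}

\begin{construction}\label{con:sum}
Let $\varphi:P\times D^k\to X$ and $\psi:P\times D^k\to Z$ be tubes in closed manifolds, with the same $g_P$. We form $X\sharp_PZ$ by deleting the interiors of the tubes and identifying their boundaries. A class $\gamma\in\pi_0(\Riem^+(Z))$ has a representative $h\in\Riem^+(Z,\psi)$, which is unique up to a path in that space. Gluing to $h$ defines, up to homotopy, a map
\[
\cC_\gamma:\Riem^+(X)\simeq\Riem^+(X,\varphi)\to\Riem^+(X\sharp_PZ).
\]
The map $\Sigma$ of \eqref{eqn:sigma} is $\cC_{[g_Y+g_N]}$, for the tubes $D^4\times N$ in $M\times N$ and in $Y\times N$.
\end{construction}

\begin{lem}\label{lem:formal}
In the situation of Construction \ref{con:sum}, the following hold.
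\begin{enumerate}
\item Let $a:X\to X$ be a diffeomorphism which is the identity near $\varphi$, and let $b:Z'\to Z$ be a diffeomorphism. If $Z'$ is given the tube $b^{-1}\circ\psi$, then $(a\sharp b)^*\circ\cC_\gamma\simeq\cC_{b^*\gamma}\circ a^*$.
\item If $\chi$ is a surgery tube in $Z$ disjoint from $\psi$, then $\cS_\chi\circ\cC_\gamma\simeq\cC_{\cS_\chi(\gamma)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose the representative $h$ of $\gamma$ to be standard on $\psi$, and in (2) also on $\chi$. In each case, both sides then restrict to the same map on $\Riem^+(X,\varphi)$.
\end{proof}

\begin{rem}\label{rem:disc}
A sphere or a product of two spheres has an orientation-reversing isometry. By the disc theorem, any two top-dimensional embedded discs in it therefore differ by a diffeomorphism which is isotopic to an isometry. By Lemma \ref{lem:formal} (1), the position of the disc in such a summand affects $\cC_\gamma$ only by a diffeomorphism of the target manifold, if $\gamma$ is the class of the standard metric or of its product with $g_P$.
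\end{rem}

\subsection{Metrics with $\SO(3)$-symmetry}\label{subsec:symmetry}

We call an $\SO(3)$-manifold $Z$ \emph{admissible} if each orbit is a point or a $2$-sphere, and the union of the spheres is dense. On discs and spheres, $\SO(3)$ acts through the last three coordinates unless we say otherwise.

Let $g$ be an invariant metric on an admissible $Z$. The fixed set $F$ of $\SO(2)$ is a compact totally geodesic submanifold which meets every orbit. Let $g_F$ be its induced metric, and let $u\geq0$ be the function which gives the radius of the orbits. By the slice theorem, a spherical orbit has a neighbourhood $U\times S^2$ with $U\subset F$ open. As $\SO(2)$ acts trivially on $TU$ and by rotations on the tangent plane to the orbit, we have there
\begin{equation}\label{eqn:warped}
g=g_F+u^2g_{S^2},\qquad
\scal(g)=\kappa(g)-4\frac{\Delta u}{u}-2\frac{|du|^2}{u^2},
\end{equation}
where $\Delta=\operatorname{div}\operatorname{grad}$ on $F$ and
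\[
\kappa(g):=\scal(g_F)+2u^{-2}:F\to(-\infty,\infty].
\]

\begin{defn}
For an invariant metric $g$, put $m(g):=\min\{\inf\scal(g),\inf\kappa(g)\}$. We say that $g$ is \emph{thin} if $m(g)>0$.
\end{defn}

\begin{example}\label{ex:thin}
Let $g$ be invariant, with nonnegative sectional curvature, $\scal(g)\geq2$ and $u\leq1$. Then $\scal(g_F)\geq0$. So $g$ is thin, and so is $g_P+g$ if $P$ has the trivial action and $\scal(g_P)>-1$. This covers round spheres and their products, torpedo metrics on $D^k$ ($k\geq3$) and their doubles, and the two model metrics in Construction \ref{con:surgery}.
\end{example}

\begin{lem}\label{lem:thin}
Let $Z$ be admissible.
\begin{enumerate}
\item If $Z$ is closed, it has a thin metric, and any two are joined by a path of thin metrics.
\item If $Z$ has admissible boundary, every thin metric on $\partial Z$ extends to a thin metric on $Z$ which is a product near $\partial Z$, in a given equivariant collar.
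\end{enumerate}
\end{lem}

\begin{proof}
Let $V_1,V_2,V_3$ be the vector fields generating the rotations about the coordinate axes. For an invariant metric $g$ and $t\geq0$, put
\[
\lambda:=\frac1{1+tu^2},\qquad g_t:=g-t\lambda\sum_iV_i^\flat\otimes V_i^\flat.
\]
This is smooth, as $2u^2=\sum_i|V_i|^2$. It agrees with $g$ at the fixed points. Elsewhere $\sum_iV_i^\flat\otimes V_i^\flat=u^4g_{S^2}$, so $g_t=g_F+u_t^2g_{S^2}$ with $u_t=\lambda^{1/2}u$. Now $u_t^{-2}=u^{-2}+t$, $du_t=\lambda^{3/2}du$ and $\Delta u_t=\lambda^{3/2}\Delta u-3tu\lambda^{5/2}|du|^2$. Hence $\kappa(g_t)=\kappa(g)+2t$, and \eqref{eqn:warped} gives
\[
\scal(g_t)=\lambda\,\scal(g)+(1-\lambda)\kappa(g)+2t+14t\lambda^2|du|^2
\]
on the spherical orbits. As these are dense, we conclude that
\begin{equation}\label{eqn:cheeger}
m(g_t)\geq m(g)+2t.
\end{equation}

(1) The function $m$ is bounded below on any line segment of invariant metrics. By \eqref{eqn:cheeger}, the deformation makes the whole segment thin for large $t$. If the endpoints are thin, they stay thin throughout the deformation.

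(2) Choose an invariant metric which is a product on the collar, and make it thin by \eqref{eqn:cheeger}. It remains a product on the collar, and its boundary value is thin. By (1), this value is joined to the prescribed one by a smooth path $(b_s)_{s\in[0,1]}$ of thin metrics, constant near the ends. Consider $ds^2+b_{s/L}$ on $\partial Z\times[0,L]$. Its orbits have the same radii as those of $b_{s/L}$. Its scalar curvature, and that of its restriction to $\partial F\times[0,L]$, differ from the corresponding ones for $b_{s/L}$ by $O(L^{-2})$. So it is thin for large $L$. Attach this cylinder to $Z$ and absorb it into the collar.
\end{proof}

By (1), the thin metrics on a closed admissible $Z$ determine a \emph{canonical class} $\gamma_Z\in\pi_0(\Riem^+(Z))$. It is preserved by equivariant diffeomorphisms, and also by equivariant surgeries:

\begin{prop}\label{prop:canonical}
Let $Z$ be closed and admissible, and let $\varphi:S^{j-1}\times D^k\to Z$ be a surgery tube which is equivariant for the action on $D^k$. Then $\cS_\varphi(\gamma_Z)=\gamma_{Z_\varphi}$.
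\end{prop}

\begin{proof}
By Lemma \ref{lem:thin} (2), $g_{S^{j-1}}+g_{S^{k-1}}$ extends to a thin metric on the complement of the tube. Filling in $g_{S^{j-1}}+g_\tor^k$ gives a thin metric in $\Riem^+(Z,\varphi)$. Filling in $g^j_\tor+g_{S^{k-1}}$ instead gives its image under $\cS_\varphi$, which is thin as well.
\end{proof}

\section{Proof of Theorem \ref{thm:stabilization}}

\begin{lem}\label{lem:unit}
In Construction \ref{con:sum}, let $Z=P\times S^k$, let $\psi$ be the product of $P$ with a disc in $S^k$, and let $\rho:=[g_P+g_{S^k}]$. Then $\cC_\rho$ is a homotopy equivalence.
\end{lem}

\begin{proof}
By Remark \ref{rem:disc}, we may take the disc to be a hemisphere. By Example \ref{ex:thin} and Lemma \ref{lem:thin}, $\rho$ is also represented by the product of $g_P$ with the double of $g_\tor^k$. With this representative, $\cC_\rho$ restricts to the inclusion $\Riem^+(X,\varphi)\to\Riem^+(X)$.
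\end{proof}

The \emph{standard tube} of index $j$ in $S^d=\partial(D^j\times D^{d-j+1})$ is $S^{j-1}\times D^{d-j+1}$. A surgery tube in a $d$-manifold $X$ is \emph{trivial} if it is the standard tube in the second summand of a decomposition $X\cong X\sharp S^d$. Equivalently, in some chart $\bR^d\subset X$ it is a tubular neighbourhood of the unit sphere of $\bR^j$, with the standard framing.

\begin{lem}\label{lem:circle}
If $\dim(X)=d\geq5$ and $\varphi$ is a trivial surgery tube of index $2$ in $X$, then $\cS_\varphi$ is a homotopy equivalence.
\end{lem}

\begin{proof}
Fix the disc in $X$ at which the sum is formed. For $j\in\{2,d-2\}$, let $\varphi_j$ be the standard tube of index $j$ in the summand $S^d$. Surgery along it turns $S^d$ into $S^j\times S^{d-j}$. By Proposition \ref{prop:canonical} and Example \ref{ex:thin}, it takes the class $\rho$ of the round metric to the class $\delta_j$ of the product of the round metrics. Hence
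\[
\cS_{\varphi_j}\circ\cC_\rho\simeq\cC_{\delta_j}
\]
by Lemma \ref{lem:formal} (2). So by Lemma \ref{lem:unit}, $\cS_{\varphi_j}$ is a homotopy equivalence if and only if $\cC_{\delta_j}$ is one. This is the case for $j=d-2\geq3$. But $S^2\times S^{d-2}$ and $S^{d-2}\times S^2$ are isometric, so by Lemma \ref{lem:formal} (1) and Remark \ref{rem:disc} it is the case for $j=2$ too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stabilization}]
Let $n:=\dim(N)$ and write $S^2=D^2_-\cup D^2_+$. Choose a handle decomposition of $N$ with a single $0$-handle $D^n$. The products of its handles with $D_+^2$ yield a sequence
\[
D^2_-\times N=Q_0\subset Q_1\subset\dots\subset Q_s=S^2\times N
\]
in which $Q_i$ is obtained from $Q_{i-1}$ by attaching a handle of index $j_i$. Here $j_1=2$, and $3\leq j_i\leq n+2$ for $i\geq2$. The manifolds
\[
Z_i:=\partial(Q_i\times D^3)=(Q_i\times S^2)\cup(\partial Q_i\times D^3),
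\]
with corners rounded equivariantly, are admissible for the action on $D^3$. We have $Z_0=S^4\times N$ and $Z_s=Y\times N$. By Example \ref{ex:thin}, the canonical classes $\gamma_i:=\gamma_{Z_i}$ satisfy
\[
\gamma_0=[g_{S^4}+g_N],\qquad\gamma_s=[g_Y+g_N].
\]

The $i$th handle, multiplied by $D^3$, is a handle of index $j_i$ attached to $Q_{i-1}\times D^3$. Thus $Z_i$ arises from $Z_{i-1}$ by surgery along an equivariant tube $\varphi_i$ of index $j_i$. This tube lies in $\partial Q_{i-1}\times D^3$, and its normal disc has dimension $(n+2-j_i)+3\geq3$. Proposition \ref{prop:canonical} gives $\cS_{\varphi_i}(\gamma_{i-1})=\gamma_i$.

Pick a disc $D^4$ in the interior of $D^2_-\times S^2$. The tube $D^4\times N\subset Q_0\times S^2$ is contained in every $Z_i$ and misses every $\varphi_i$. We use it to form the sums with $M\times N$. By Lemma \ref{lem:formal} (2),
\[
\Sigma=\cC_{\gamma_s}\simeq\cS_{\varphi_s}\circ\dots\circ\cS_{\varphi_1}\circ\cC_{\gamma_0}.
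\]
The map $\cC_{\gamma_0}$ is a homotopy equivalence by Lemma \ref{lem:unit}, and so are the $\cS_{\varphi_i}$ with $i\geq2$, since $j_i\geq3$. Finally, $\varphi_1$ is the product of the standard tube $S^1\times D^3\subset S^4$ with $D^n\subset N$, up to rounding corners. It is therefore trivial in $(M\sharp S^4)\times N$. As $4+n\geq5$, Lemma \ref{lem:circle} shows that $\cS_{\varphi_1}$ is a homotopy equivalence.
\end{proof}

\section{The lattice computation}\label{sec:lattice}

A \emph{hyperbolic pair} in a lattice is a pair $(e,e')$ with $e^2=e'^2=0$ and $e\cdot e'=1$. It spans a \emph{hyperbolic plane} $H$, and $O(H)$ is generated by $-\id$ and the map which swaps $e$ and $e'$. A vector is \emph{even} if its square is even. A unimodular sublattice is an orthogonal summand, and we extend its isometries by the identity. We use repeatedly that indefinite unimodular lattices are classified by rank, signature and parity \cite[Chapter II]{MH}.

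\begin{prop}\label{prop:lattice}
Let $\Lambda_0$ be a unimodular lattice of rank $r$ and let $\Lambda:=\Lambda_0\oplus H^\ell$ with $\ell\geq\max(r,3)$. Let $G$ be a normal subgroup of $O(\Lambda)$ which contains the group $O(H)$ of the last summand.
\begin{enumerate}
\item If $\Lambda$ is even, then $O(\Lambda_0)\subset G$.
\item If $\Lambda$ is odd, then $G$ has index at most $2$.
\end{enumerate}
\end{prop}

For a hyperbolic pair $(e,e')$ and an even vector $a$ orthogonal to it, the \emph{Eichler transvection} is the isometry
\[
E(e,a):v\mapsto v+(e\cdot v)a-(a\cdot v)e-\tfrac12a^2(e\cdot v)e.
\]
It is additive in $a$, and $\beta E(e,a)\beta^{-1}=E(\beta e,\beta a)$ for any isometry $\beta$. We need the following consequence of the elementary divisor theorem.

\begin{lem}[Eichler; {\cite[Proposition 3.3]{GHS}}]\label{lem:eichler}
Let $L=\langle e,e'\rangle\oplus L'$ be a nondegenerate even lattice, where $(e,e')$ is a hyperbolic pair and $L'$ contains a hyperbolic plane. Let $\cE$ be the group generated by all $E(e,a)$ and $E(e',a)$ with $a\in L'$.
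\begin{enumerate}
\item $O(L)$ is generated by $\cE$ and $O(L')$.
\item For primitive $v\in L$, put $v^*:=v/q\in L^\vee$, where $v\cdot L=q\bZ$ and $q>0$. Two primitive vectors with $v^2=w^2$ and $v^*\equiv w^*\pmod L$ lie in the same $\cE$-orbit.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:lattice}]
By the classification, every hyperbolic plane in $\Lambda$ has complement isomorphic to $\Lambda_0\oplus H^{\ell-1}$. So these planes form a single $O(\Lambda)$-orbit, and $G$ contains the orthogonal group of each of them.

We claim that $G$ contains all transvections. Let $\Lambda'$ be the complement of a hyperbolic pair $(e,e')$, and let $A$ be the group of even $a\in\Lambda'$ with $E(e,a)\in G$. If $(x,y)$ is a hyperbolic pair in $\Lambda'$ and $\beta\in G$ swaps $x$ and $y$, then
\[
E(e,y-x)=\beta\,E(e,x)\,\beta^{-1}E(e,x)^{-1}\in G,
\]
so $y-x\in A$. For even $w\in\Lambda'$ orthogonal to $x$ and $y$, the pair $(x,y+w-\frac12w^2x)$ is also hyperbolic. Taking the difference gives $w-\frac12w^2x\in A$. Now $\Lambda'$ contains two orthogonal hyperbolic planes. Letting $(x,y)$ span one of them and $w$ be an isotropic basis vector of the other, we see that $A$ contains both. Returning to arbitrary $w$, we see that $A$ contains all even vectors of $\Lambda'$, which is the claim. Lemma \ref{lem:eichler} (1) and induction on $p$ now show that
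\begin{equation}\label{eqn:hyperbolic}
O(H^p)\subset G\quad\text{for each sublattice }H^p\subset\Lambda.
\end{equation}

(1) If $\Lambda_0$ is even, then $H^r\cong(-\Lambda_0)\oplus\Lambda_0$. Hence the given summand $\Lambda_0$ of $\Lambda$ lies in a sublattice $\Lambda_0\oplus(-\Lambda_0)\cong H^r$, and \eqref{eqn:hyperbolic} applies.

(2) By the classification, $\Lambda\cong H^\ell\oplus\langle z_1\rangle\oplus\dots\oplus\langle z_r\rangle$ with $z_i^2=\pm1$. Let $\Lambda_i:=H^\ell\oplus\langle z_1,\dots,z_i\rangle$ for $i\geq1$, and let $L_i\subset\Lambda_i$ be the sublattice of even vectors. Given $\alpha\in O(\Lambda_i)$, we apply Lemma \ref{lem:eichler} (2) to the primitive vectors $2z_i$ and $2\alpha z_i$ of $L_i$.

If $i\geq2$, then $(2z_i)^*=z_i$ and $(2\alpha z_i)^*=\alpha z_i$, and these differ by an even vector. So a product $\tau\in G\cap O(\Lambda_i)$ of transvections takes $\alpha z_i$ to $z_i$, and then $\tau\alpha\in O(\Lambda_{i-1})$.

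If $i=1$, then $(2z_1)^*=z_1/2$ generates $L_1^\vee/L_1\cong\bZ/4$, so $\alpha z_1/2\equiv\pm z_1/2\pmod{L_1}$. We thus find $\tau\in G\cap O(\Lambda_1)$ with $\tau\alpha z_1=\pm z_1$. By \eqref{eqn:hyperbolic}, $\tau\alpha$ is congruent modulo $G$ to the identity or to the reflection in $z_1$. Descending from $i=r$, we conclude that $G$ has at most two cosets.
\end{proof}

\section{Proof of Theorem \ref{thm:rigidity}}

Fix $N$. For a closed, oriented, $1$-connected $4$-manifold $M$, let $K(M)\subset\pi_0(\Diff^+(M))$ consist of the classes $[f]$ such that $(f\times\id_N)^*\simeq\id$ on $\Riem^+(M\times N)$ and $[T(f)]=0$. This is a normal subgroup. Each mapping class has a representative which is the identity near a given disc, and we use such representatives to form connected sums. We have
\begin{equation}\label{eqn:additive}
[T(f\sharp b)]=[T(f)]+[T(b)],
\end{equation}
since $T(f\sharp b)$ arises from $T(f)\sqcup T(b)$ by fibrewise connected sum along $S^1\times D^4$.

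\begin{lem}\label{lem:stable}
Let $f\in\Diff^+(M)$, and let $b\in\Diff^+(Y)$ be isotopic to an isometry of $g_Y$. Then $[f\sharp b]\in K(M\sharp Y)$ if and only if $[f]\in K(M)$.
\end{lem}

\begin{proof}
The class $[g_Y+g_N]$ is fixed by $b\times\id_N$, so Lemma \ref{lem:formal} (1) gives
\[
((f\sharp b)\times\id_N)^*\circ\Sigma\simeq\Sigma\circ(f\times\id_N)^*.
\]
By Theorem \ref{thm:stabilization}, one of the two pullback maps is homotopic to the identity if and only if the other is. Moreover, $T(b)$ is spin because $b$ preserves the unique spin structure of $Y$. As $\Omega_5^\SO$ is detected by $w_2w_3$, we get $[T(b)]=0$, and \eqref{eqn:additive} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
Put $\ell:=\max(b_2(M),3)$, $M':=M\sharp\ell Y$ and $f':=f\sharp\id$. By Lemma \ref{lem:stable}, it suffices to show that $[f']\in K(M')$. Write $\Lambda_0:=H_2(M;\bZ)$ and $\Lambda:=H_2(M';\bZ)=\Lambda_0\oplus H^\ell$.

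The homomorphism $\pi_0(\Diff^+(M'))\to O(\Lambda)$ is surjective by part (1) of the Classical Theorem. Its kernel lies in $K(M')$, by part (3) and repeated use of Lemma \ref{lem:stable}. Hence $K(M')$ is the preimage of a normal subgroup $G\subset O(\Lambda)$.

The swap of the factors of $Y$ and the product of two reflections are orientation-preserving isometries of $g_Y$, and they generate $O(H)$ on homology. By Lemma \ref{lem:stable}, applied to the identity of $M\sharp(\ell-1)Y$, the group $G$ contains the group $O(H)$ of the last summand. So Proposition \ref{prop:lattice} applies.

If $M$ is spin, then $\Lambda$ is even, so $f'_*\in O(\Lambda_0)\subset G$ and we are done.

If $M$ is not spin, then $\Lambda$ is odd, and $K(M')$ has index at most $2$. By definition, it is contained in the kernel of the mapping torus homomorphism $\pi_0(\Diff^+(M'))\to\Omega_5^\SO$. This homomorphism is nonzero. Indeed, $M'$ has a summand $\cp^2$ by part (2) of the Classical Theorem, and the mapping torus of complex conjugation on $\cp^2$ is Dold's manifold $P(1,2)$, which has $w_2w_3\neq0$ \cite{Dold}; now use \eqref{eqn:additive}. Therefore $K(M')$ equals the kernel. It contains $[f']$, since $[T(f')]=[T(f)]=0$.
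\end{proof}

\end{document}
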